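\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\bf A short proof of the existence of lower-dimensional tori\\ for a class of non-convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

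\begin{document}
\maketitle

\begin{abstract}
Corsi, Feola and Gentile proved that, for a class of non-convex Hamiltonians, a simply resonant torus with Bryuno frequency leaves behind an invariant torus of codimension one under every small analytic perturbation of the potential. We give a short, self-contained proof. A Newton iteration yields tori for a system with two counterterms. Both counterterms vanish at a minimum of one function on the circle, namely the action minus a multiple of the sum of their squares. The argument needs no series expansion and does not distinguish degenerate perturbations from non-degenerate ones.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $\T=\R/2\pi\Z$, let $f:\T^d\times\T\to\R$ be real-analytic and let $\e\in\R$. Under the flow of the Hamiltonian
\begin{equation}\label{eq:H}
H(\alpha,\beta,A,B)=-\tfrac12A\cdot A+\tfrac12B^2+\e f(\alpha,\beta),\qquad (A,B)\in\R^d\times\R,
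\end{equation}
the angles evolve according to
\begin{equation}\label{eq:motion}
\ddot\alpha=\e\,\partial_\alpha f(\alpha,\beta),\qquad \ddot\beta=-\e\,\partial_\beta f(\alpha,\beta).
\end{equation}
An \emph{invariant $d$-dimensional torus with frequency $\om\in\R^d$} is given by a phase $\beta_0\in\T$ and real-analytic functions $a:\T^d\to\R^d$ and $b:\T^d\to\R$, vanishing when $\e=0$, such that
\[
\psi\mapsto(\alpha,\beta)=(\psi+a(\psi),\,\beta_0+b(\psi))
\]
is an embedding that takes each line $t\mapsto\psi+\om t$ to a solution of \eqref{eq:motion}. When $\e=0$ there is one such torus for each $\beta_0$. The question is whether any of them survives for $\e\ne0$.

We write $|\nu|=|\nu_1|+\dots+|\nu_d|$ for $\nu\in\Z^d$ and assume the Bryuno condition
\begin{equation}\label{eq:bryuno}
\cB(\om):=\sum_{m\ge0}2^{-m}\max_{0<|\nu|\le2^m}\log\frac1{|\om\cdot\nu|}<\infty .
\end{equation}

\begin{theorem}[Corsi, Feola and Gentile \cite{CFG}]\label{thm}
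If $\cB(\om)<\infty$, there is $\e_0>0$ such that \eqref{eq:motion} has at least one invariant $d$-dimensional torus with frequency $\om$ whenever $|\e|<\e_0$.
\end{theorem}

\begin{rmk}
The proof gives $a,b=O(\e)$ on a fixed complex strip. The threshold $\e_0$ depends on $f$ only through the width of a strip of analyticity and a bound for $f$ on that strip.
\end{rmk}

The proof in \cite{CFG} resums a tree expansion by multiscale analysis. It relies on cancellations between diagrams and treats three cases separately, according to which coefficients of the formal series vanish identically.

The work closest to ours is that of Plotnikov and Kuznetsov \cite{PK}. They allow general unperturbed Hamiltonians with a saddle point, but require $\om$ to be Diophantine. Our overall plan is theirs: add a linear and a quadratic counterterm in the manner of Moser \cite{M}, construct tori of the modified system labelled by a phase and a hyperbolicity parameter, and remove the counterterms using Percival's action \cite{Pe} and its second variation. They construct the tori by a Nash--Moser theorem on a group of canonical maps. They then study the Jacobi fields of both parameters and establish a correspondence between the tori of the original system and the critical points of a function of two variables.

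We simplify both steps. The main point is to subtract from the action a multiple of the squared counterterms. This correction absorbs the terms of the wrong sign in the second derivative. One rough inequality (Lemma \ref{lem:sign}) and a minimisation in one variable are then enough, and we need no quantitative information on the parameter dependence beyond a $C^2$ bound. The tori are constructed by a direct Newton iteration that works under \eqref{eq:bryuno}. Its ingredients are standard: the grading by weights (see \cite{Po}), the triangular homological equation with counterterms (see for instance \cite{BMP}), and Fourier truncation for Bryuno vectors (see \cite{R}). No result from these papers is used.

Section \ref{sec:2} states the normal form for the modified system, Section \ref{sec:3} deduces the theorem from it, and Section \ref{sec:4} constructs it. A final remark concerns the convex case, studied by Cheng \cite{Ch}.

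\section{The modified system}\label{sec:2}

The \emph{strip of width $s$} is the set where every angle has imaginary part less than $s$ in modulus. Fix $r\in(0,1]$ such that $f$ is holomorphic and bounded on the strip of width $6r$. All constants, including $C$ and those implicit in $O(\cdot)$, depend only on $d$, $\om$, $r$ and this bound. The value of $C$ may change from line to line, and $|\e|$ is always smaller than a suitable constant.

Let $D=\om\cdot\partial_\psi$ and let $\av{\cdot}$ be the average over $\T^d$. The terms of \eqref{eq:bryuno} tend to zero, so $|\om\cdot\nu|^{-1}\le\ee^{o(|\nu|)}$ and
\begin{equation}\label{eq:sum}
\sum_{\nu\ne0}|\nu|\,\bigl(1+|\om\cdot\nu|^{-3}\bigr)\,\ee^{-r|\nu|}\le C .
\end{equation}
In particular, if $|Dw|\le\delta$ on the strip of width $2r$, then $w-\av w=O(\delta)$ on the strip of width $r$. If $|Dw|\le\delta$ on the strip of width $r$, the same conclusion holds on $\T^d$.

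Given $\xi\in\T$, put $(\alpha,\beta,A,B)=(\psi,\xi+x,I-\om,y)$. Up to a constant, \eqref{eq:H} becomes
\[
H_\xi=\om\cdot I-\tfrac12I\cdot I+\tfrac12y^2+\e f(\psi,\xi+x).
\]
We work with holomorphic functions, periodic in $\psi$, on the complex domains
\[
W_s=\{(\psi,x,I,y):\ |\mathrm{Im}\,\psi_j|,\ |x|,\ |I_j|,\ |y|<s\ \text{ for all }j\}.
\]
Assign \emph{weight} $0$ to $\psi$, weight $1$ to $x$ and $y$, and weight $2$ to each $I_j$. Let $\Pi$ be the projection onto the terms of weight at most $2$ in the Taylor series in $(x,I,y)$ at the origin. A function in the range of $\Pi$ is called a \emph{jet}. A \emph{counterterm} is a jet of the form
\[
g=g_0+\eta\cdot I-\lambda x-\tfrac12\mu x^2
\]
with coefficients independent of $\psi$. Finally, set
\[
N_k=\om\cdot I+\tfrac12(y^2-kx^2),\qquad \cZ=\T\times[0,1].
\]

\begin{prop}\label{prop}
For each $(\xi,k)\in\cZ$ there are a real counterterm $g$ and a real-analytic canonical map $\Phi$, holomorphic on $W_{3r}$, such that
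\begin{equation}\label{eq:nf}
\Pi\bigl((H_\xi+g)\circ\Phi\bigr)=N_k .
\end{equation}
The differences $\Phi-\id$ and $g+\frac12kx^2$ are $C^2$ functions of $(\xi,k)$ with values in the bounded holomorphic functions on $W_{3r}$. They are $O(\e)$, and so are their first and second derivatives in $(\xi,k)$.
\end{prop}

The proof is given in Section \ref{sec:4}. By \eqref{eq:nf}, the Hamiltonian $G=(H_\xi+g)\circ\Phi$ leaves the torus $(x,I,y)=0$ invariant, with flow $\dot\psi=\om$. Write the first $d+1$ components of $\Phi(\psi,0,0,0)$ as $(\psi+a(\psi),b(\psi))$, and put
\[
u=(\psi+a,\ \xi+b),\qquad J=\mathrm{diag}(-1,\dots,-1,1),\qquad e_\beta=(0,\dots,0,1).
\]
When the momenta are eliminated from Hamilton's equations for $H_\xi+g$, the coefficients $g_0$ and $\eta$ drop out and we obtain
\begin{equation}\label{eq:mod}
JD^2u+\e\nabla f(u)=(\lambda+\mu b)\,e_\beta .
\end{equation}
Moreover
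\begin{equation}\label{eq:small}
a,\ b,\ \lambda,\ \mu-k\quad\text{are $O(\e)$, together with two derivatives in $(\xi,k)$.}
\end{equation}
For $a$ and $b$ this holds on the strip of width $3r$, so $u$ is an embedding. Theorem \ref{thm} therefore follows, with $\beta_0=\xi$, once we find a point of $\cZ$ that solves the \emph{bifurcation equations}
\begin{equation}\label{eq:bif}
\lambda(\xi,k)=\mu(\xi,k)=0 .
\end{equation}

\section{Solution of the bifurcation equations}\label{sec:3}

\subsection{A one-sided bound}

The linearisation of \eqref{eq:mod} is the operator
\[
\cL v=JD^2v+\e\nabla^2f(u)\,v-\mu\,(e_\beta\cdot v)\,e_\beta ,\qquad v:\T^d\to\R^{d+1}.
\]

\begin{lemma}\label{lem:sign}
There is a constant $M>0$ with the following property. If $k=0$, and $v$ is real-analytic and holomorphic on the strip of width $2r$, with $|\cL v|\le\delta$ there, then
\[
-\av{v\cdot\cL v}\le M\delta^2 .
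\]
\end{lemma}

\begin{proof}
Let $\Xi(\psi)$ be the Jacobian matrix of $\Phi$ at $(\psi,0,0,0)$. It is symplectic and equals the identity up to $O(\e)$ on the strip of width $2r$. Define
\[
(\Psi,X,P,Y)=\Xi^{-1}(v,JDv),\qquad (\rho_1,\rho_2,\rho_3,\rho_4)=\Xi^{-1}(0,\cL v),
\]
with components ordered as $(\psi,x,I,y)$. Then $\rho_j=O(\delta)$ on that strip.

The vector $(v,JDv)$ solves the linearised Hamilton equations of $H_\xi+g$ along the torus, with forcing term $(0,\cL v)$. The matrix $\Xi$ conjugates these equations to the linearised equations of $G$. By \eqref{eq:nf} with $k=0$, this gives
\begin{equation}\label{eq:lin}
\begin{aligned}
D\Psi&=G_{II}P+G_{Ix}X+G_{Iy}Y+\rho_1, &\qquad DP&=\rho_3,\\
DX&=Y+G_{Iy}\cdot P+\rho_2, & DY&=-G_{Ix}\cdot P+\rho_4 .
\end{aligned}
\end{equation}
The second derivatives of $G$ are evaluated at $(\psi,0,0,0)$. Since $G=N_0-\frac12I\cdot I+O(\e)$ on $W_{3r}$, we have $G_{II}=-\mathrm{Id}+O(\e)$ and $G_{Ix},G_{Iy}=O(\e)$ on the strip of width $2r$.

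Put $p=\av P$. By \eqref{eq:sum}, the equation for $P$ gives $P=p+O(\delta)$ on the strip of width $r$. The equation for $Y$ then gives $Y=\av Y+O(\delta+|\e||p|)$ on $\T^d$. Hence $DX=\av Y+O(\delta+|\e||p|)$. As $DX$ has zero average, we conclude that
\begin{equation}\label{eq:PX}
P=p+O(\delta),\qquad DX=O(\delta+|\e||p|)\qquad\text{on }\T^d .
\end{equation}

Because $\Xi$ is symplectic,
\[
-v\cdot\cL v=P\cdot\rho_1+Y\rho_2-\Psi\cdot\rho_3-X\rho_4 .
\]
By \eqref{eq:lin} and integration by parts,
\begin{align*}
\av{Y\rho_2}&=\av{YDX-Y^2-Y\,G_{Iy}\cdot P},\\
-\av{\Psi\cdot\rho_3}&=\av{P\cdot(G_{II}P+G_{Ix}X+G_{Iy}Y+\rho_1)},\\
-\av{X\rho_4}&=\av{YDX-X\,G_{Ix}\cdot P}.
\end{align*}
The terms with $G_{Ix}$ and $G_{Iy}$ cancel in the sum. Using $2YDX-Y^2\le(DX)^2$ and \eqref{eq:PX}, we find
\begin{equation}\label{eq:key}
\begin{aligned}
-\av{v\cdot\cL v}&=\av{P\cdot G_{II}P+2P\cdot\rho_1+2YDX-Y^2}\\
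&\le-p\cdot p+C\bigl(|\e||p|^2+\delta|p|+\delta^2\bigr).
\end{aligned}
\end{equation}
For small $\e$, the maximum of the last expression over $p\in\R^d$ is $O(\delta^2)$.
\end{proof}

\subsection{The corrected action}

With $M$ as in Lemma \ref{lem:sign}, define on $\cZ$ the functions
\[
\cA=\av{\tfrac12Du\cdot JDu-\e f(u)},\qquad F=\cA-2M(\lambda^2+\mu^2),\qquad \Delta=|\lambda|+|\mu| .
\]
Thus $\cA$ is the action of $u$ for the unmodified system, and $F$ is of class $C^2$.

\begin{lemma}\label{lem:F}
One has
\begin{align}
&\partial_\xi F=-\lambda+O(\e\Delta),\qquad \partial_kF=O(\Delta) &&\text{on }\cZ,\label{eq:F1}\\
&\partial_\xi^2F\le-\mu+C|\e|\Delta &&\text{for }k=0.\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
Let a prime denote $\partial_\xi$. Integration by parts and \eqref{eq:mod} give
\begin{equation}\label{eq:dA}
\cA'=-\av{(\lambda+\mu b)(1+b')},\qquad \partial_k\cA=-\av{(\lambda+\mu b)\,\partial_kb}.
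\end{equation}
Together with \eqref{eq:small}, this proves \eqref{eq:F1}.

Now let $k=0$ and $v=u'=(a',1+b')$. Differentiating \eqref{eq:mod} and the first identity in \eqref{eq:dA}, we get
\begin{gather*}
\cL v=(\lambda'-\mu+\mu'b)\,e_\beta,\\
\cA''=-\av{v\cdot\cL v}-\mu\av{(1+b')^2}-\av{(\lambda+\mu b)\,b''}.
\end{gather*}
Lemma \ref{lem:sign} applies with $\delta=|\lambda'|+|\mu'|+|\mu|$, and $\delta^2\le3(\lambda'^2+\mu'^2+\mu^2)$. Since $\mu=O(\e)$ for $k=0$, we have $\mu^2=O(\e\Delta)$. Hence, by \eqref{eq:small},
\begin{gather*}
\cA''\le3M(\lambda'^2+\mu'^2)-\mu+C|\e|\Delta,\\
2M(\lambda^2+\mu^2)''=4M(\lambda'^2+\mu'^2)+O(\e\Delta).
\end{gather*}
Subtracting gives \eqref{eq:F2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{eq:small} we have $\mu(\xi,1)>0$, $\partial_k\mu\ge\frac12$ and $\partial_\xi\mu=O(\e)$. Therefore
\[
k(\xi)=\min\{k\in[0,1]:\ \mu(\xi,k)\ge0\}
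\]
is well defined and has Lipschitz constant $O(\e)$. Let $\xi_*$ minimise the continuous function $F(\xi,k(\xi))$ on $\T$. From now on $\lambda$, $\mu$ and $\Delta$ are evaluated at $(\xi_*,k(\xi_*))$, so that $\mu\ge0$.

By \eqref{eq:F1}, as $t\to0$,
\[
0\le F(\xi_*+t,k(\xi_*+t))-F(\xi_*,k(\xi_*))\le-\lambda t+C|\e|\Delta\,|t|+o(|t|).
\]
Taking both signs of $t$ gives $|\lambda|\le C|\e|\Delta$.

We also have $\mu\le C|\e|\Delta$. This is trivial if $\mu=0$. If $\mu>0$, the definition of $k(\xi)$ forces $k(\xi)=0$ at $\xi_*$, and then on a neighbourhood of $\xi_*$. So $\partial_\xi^2F(\xi_*,0)\ge0$, and the claim follows from \eqref{eq:F2}.

Adding the two bounds gives $\Delta\le C|\e|\Delta$. For small $\e$ this means $\Delta=0$, which is \eqref{eq:bif}.
\end{proof}

\section{Construction of the normal form}\label{sec:4}

It remains to prove Proposition \ref{prop}. For a cutoff $K\ge4/r$, let $h_{\le K}$ be the part of $h$ with Fourier modes $|\nu|\le K$, and set
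\[
\Lambda=\Lambda(K)=K\max\Bigl\{1,\ \max_{0<|\nu|\le K}|\om\cdot\nu|^{-1}\Bigr\}.
\]
Since $\Lambda\ge K\ge4$, constants and powers of $K$ can be absorbed into $\Lambda^C$.

The parameters $(\xi,k)$ now range over the complex neighbourhood $\cZ_K$ of $\cZ$ of radius $\Lambda^{-2}$. All functions are holomorphic in the variables and the parameters, periodic in $\psi$ and $\xi$, and real for real arguments. Every operation below preserves these properties. We write $\|\cdot\|_s$ for the supremum norm on $W_s\times\cZ_K$, taking the maximum over components. For a counterterm, $|g|$ is the supremum on $\cZ_K$ of the moduli of its coefficients. By Cauchy's estimates, $\|\Pi h\|_s\le C\|h\|_s$ for $r\le s\le4r$. The Poisson bracket is
\[
\{h,l\}=h_\psi\cdot l_I-h_I\cdot l_\psi+h_xl_y-h_yl_x .
\]
It takes terms of weights $i$ and $j$ to a term of weight $i+j-2$.

\subsection{The homological equation}

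\begin{lemma}\label{lem:hom}
There are linear maps $\sS$, from jets to jets, and $\sQ$, from jets to counterterms, such that $\sS$ preserves weights and
\begin{equation}\label{eq:hom}
\{\sS h,N_k\}+\sQ h=h_{\le K}.
\end{equation}
They satisfy $|\sQ h|\le C\|h\|_r$ and, for $2r\le s\le4r$,
\begin{equation}\label{eq:S}
\|\nabla\sS h\|_s\le\Lambda^C\|h\|_s,\qquad \|\nabla\sS h\|_{s-r}\le C\|h\|_s ,
\end{equation}
where $\nabla$ is the gradient in $(\psi,x,I,y)$ and $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
On the Fourier mode $\nu$, the map $\{\cdot,N_k\}$ acts as $\mathrm i\,\om\cdot\nu+y\partial_x+kx\partial_y$. For $\nu=0$ it sends $x$, $x^2$, $xy$ to $y$, $2xy$, $y^2+kx^2$. These three polynomials span a complement of the counterterms among the jets independent of $\psi$. This defines $\sQ h$ and the average of $\sS h$, with coefficients bounded by $C\|h\|_r$.

Let $0<|\nu|\le K$. The spans of $\{1\}$, $\{I_j\}$, $\{x,y\}$ and $\{x^2,xy,y^2\}$ are invariant, and the eigenvalues are $\mathrm i\,\om\cdot\nu+q\sqrt k$ with $q\in\{0,\pm1,\pm2\}$. On $\cZ_K$,
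\[
|\mathrm{Im}\sqrt k|=\sqrt{(|k|-\mathrm{Re}\,k)/2}\le\Lambda^{-1}\le|\om\cdot\nu|/4 ,
\]
so every eigenvalue has modulus at least $|\om\cdot\nu|/2$. The blocks have size at most three. By Cramer's rule their inverses are holomorphic in $k$ and bounded by $C(1+|\om\cdot\nu|^{-3})$.

Define the modes $0<|\nu|\le K$ of $\sS h$ by applying these inverses, and set the higher modes to zero. The coefficients of the mode $\nu$ of $h$ are at most $C\|h\|_s\,\ee^{-s|\nu|}$. The first bound in \eqref{eq:S} follows because there are at most $CK^d$ modes, and the second follows from \eqref{eq:sum}.
\end{proof}

\subsection{The iterative step}

For a canonical map $\Phi$ and a counterterm $g$, define the error
\[
E(\Phi,g)=\Pi\bigl((H_\xi+g)\circ\Phi\bigr)-N_k .
\]

\begin{lemma}\label{lem:step}
There are constants $\delta_0,c>0$ with the following property. Let $\sigma\ge1/K$ and $3r+2\sigma\le s\le4r$, and suppose that
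\[
\|\Phi-\id\|_s+|g+\tfrac12kx^2|\le\delta_0,\qquad \kappa:=\|E(\Phi,g)\|_s\le\Lambda^{-c}.
\]
Then there are a canonical map $\Phi_+$ and a counterterm $g_+$ such that
\begin{gather*}
\|\Phi_+-\Phi\|_{s-2\sigma}+|g_+-g|\le\Lambda^c\kappa,\\
\|E(\Phi_+,g_+)\|_{s-2\sigma}\le\Lambda^c\bigl(\kappa+\ee^{-K\sigma}\bigr)\kappa .
\end{gather*}
\end{lemma}

\begin{proof}
Take $\delta_0\le r$. The constants $C$ below do not depend on $\delta_0$ or $c$. With $E=E(\Phi,g)$, write
\[
(H_\xi+g)\circ\Phi=N_k+R+E,\qquad \Pi R=0,\qquad \|R\|_s\le C .
\]

Consider the operator $\sT h=\Pi\{\sS h,R\}$ on jets. All terms of $R$ have weight at least $3$, so $\sT$ raises weights and $\sT^3=0$. The coefficients of $\sT h$ are sums of products of coefficients of $\nabla\sS h$ with Taylor coefficients of $R$ of weight $3$ or $4$. No $\psi$-derivative of $R$ occurs, because $\Pi$ annihilates the terms containing $R_\psi$. Thus $\sT$ satisfies the same bounds \eqref{eq:S} as $\nabla\sS$. Since $s\ge3r$, the operator $\sU=(1+\sT)^{-1}=1-\sT+\sT^2$ satisfies
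\begin{equation}\label{eq:U}
\|\sU h\|_s\le\Lambda^C\|h\|_s,\qquad |\sQ\sU h|\le C\|\sU h\|_r\le C\|h\|_s .
\end{equation}

We define a jet $h$ and a counterterm $\gamma$ by the equations
\begin{equation}\label{eq:fix}
h=\sU\bigl(E+\Pi(\gamma\circ\Phi-\gamma)\bigr),\qquad \gamma=-\sQ h .
\end{equation}
We have $\|\gamma\circ\Phi-\gamma\|_s\le C\delta_0|\gamma|$. By the second bound in \eqref{eq:U}, the resulting equation for $\gamma$ is a contraction if $\delta_0$ is a small enough constant. Its solution, together with $\chi=\sS h$, satisfies
\[
|\gamma|\le C\kappa,\qquad \|h\|_s+\|\nabla\chi\|_s\le\Lambda^C\kappa .
\]
By \eqref{eq:hom} and \eqref{eq:fix},
\begin{equation}\label{eq:cancel}
\Pi\{\chi,N_k+R\}=h_{\le K}+\gamma+\sT h=E+\Pi(\gamma\circ\Phi)-(h-h_{\le K}).
\end{equation}

If $c$ is large, then $\|\nabla\chi\|_s\le1/K\le\sigma$. The Hamiltonian flow $\phi^t$ of $\chi$ therefore maps $W_{s-2\sigma}$ into $W_{s-\sigma}$ for $0\le t\le1$, and moves points by at most $\Lambda^C\kappa$. Set
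\[
\Phi_+=\Phi\circ\phi^1,\qquad g_+=g+\gamma .
\]
In Cauchy's estimates on $W_{s-\sigma}$, each derivative costs a factor of at most $CK$. This gives $\|\Phi_+-\Phi\|_{s-2\sigma}\le\Lambda^C\kappa$. Moreover
\[
(H_\xi+g_+)\circ\Phi_+=(N_k+R)\circ\phi^1+(E+\gamma\circ\Phi)\circ\phi^1 ,
\]
where $\|E+\gamma\circ\Phi\|_s\le C\kappa$. Apply Taylor's formula in $t$, to first order in the first summand and to order zero in the second. On $W_{s-2\sigma}$ we obtain
\[
(H_\xi+g_+)\circ\Phi_+=N_k+R-\{\chi,N_k+R\}+E+\gamma\circ\Phi+O(\Lambda^C\kappa^2).
\]
By \eqref{eq:cancel}, it follows that $E(\Phi_+,g_+)=h-h_{\le K}+O(\Lambda^C\kappa^2)$. Finally,
\[
\|h-h_{\le K}\|_{s-2\sigma}\le\|h\|_s\sum_{|\nu|>K}\ee^{-2\sigma|\nu|}\le C\sigma^{-d}\,\ee^{-K\sigma}\|h\|_s\le\Lambda^C\ee^{-K\sigma}\kappa .
\]
Both assertions follow on choosing $c$ large enough.
\end{proof}

\subsection{Convergence of the iteration}

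\begin{proof}[Proof of Proposition \ref{prop}]
Let $K_n=2^{n/2}$ and $\Lambda_n=\Lambda(K_n)$. The sequence $\Lambda_n$ is increasing, and \eqref{eq:bryuno} gives $\sum_n2^{-n/2}\log\Lambda_n<\infty$. Define
\[
t_n=(c+5)\sum_{j\ge n}2^{n-j-1}\log\Lambda_j,\qquad \sigma_n=t_n/K_n .
\]
Then
\begin{equation}\label{eq:t}
\ee^{-K_n\sigma_n}=\ee^{-t_n}\le\Lambda_n^{-c-5},\qquad \Lambda_n^{c+5}\,\ee^{-2t_n}=\ee^{-t_{n+1}} .
\end{equation}
Exchanging the order of summation, we also have
\[
\sum_n\sigma_n=(c+5)\sum_j2^{-j-1}\log\Lambda_j\sum_{n\le j}2^{n/2}\le C\sum_j2^{-j/2}\log\Lambda_j<\infty .
\]
Fix $n_0$ such that $K_{n_0}\ge4/r$ and $2\sum_{n\ge n_0}\sigma_n\le r$. Put $s_{n_0}=4r$ and $s_{n+1}=s_n-2\sigma_n$. Then $s_n\ge3r$ and $\sigma_n\ge1/K_n$ for all $n\ge n_0$.

Start from $\Phi_{n_0}=\id$ and $g_{n_0}=-\frac12kx^2$. The initial error is $\e\,\Pi f(\psi,\xi+x)$, so its norm is at most $\theta\ee^{-t_{n_0}}$ with $\theta=C|\e|$. Take $\e$ so small that $\theta\le1$ and $\theta\sum_{n\ge n_0}\Lambda_n^{-5}\le\delta_0$. We claim that Lemma \ref{lem:step}, applied successively with $(K_n,s_n,\sigma_n)$, produces $\Phi_n$ and $g_n$ such that, on $\cZ_{K_n}$,
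\begin{gather}
\|E(\Phi_n,g_n)\|_{s_n}\le\theta\ee^{-t_n},\label{eq:ind1}\\
\|\Phi_{n+1}-\Phi_n\|_{s_{n+1}}+|g_{n+1}-g_n|\le\theta\Lambda_n^{-5}.\label{eq:ind2}
\end{gather}
Indeed, assume \eqref{eq:ind1} at step $n$ and \eqref{eq:ind2} at all earlier steps. Then the hypotheses of the lemma hold, and by \eqref{eq:t} its first conclusion gives \eqref{eq:ind2} at step $n$. Its second conclusion bounds the new error by $2\Lambda_n^c\,\theta\,\ee^{-2t_n}\le\theta\ee^{-t_{n+1}}$, which is \eqref{eq:ind1} at step $n+1$.

The neighbourhood $\cZ_{K_n}$ has radius $\Lambda_n^{-2}$. By Cauchy's estimates, the increments in \eqref{eq:ind2} and their first two derivatives in $(\xi,k)$ are bounded on $W_{3r}\times\cZ$ by $C\theta\Lambda_n^{-1}\le C\theta\,2^{-n/2}$. Hence $\Phi_n$ and $g_n$ converge, with these derivatives, to a canonical map $\Phi$ and a counterterm $g$ that satisfy the stated $O(\e)$ bounds. Passing to the limit in \eqref{eq:ind1} gives \eqref{eq:nf}.
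\end{proof}

\begin{rmk}
The term $-\frac12I\cdot I$ has weight $4$, and its sign plays no role in this section. Non-convexity is used only in \eqref{eq:key}, where it supplies the term $-p\cdot p$. For a convex Hamiltonian that term would be $+p\cdot p$, and the proof of Lemma \ref{lem:sign} would fail. The argument therefore does not cover the setting of \cite{Ch}.
\end{rmk}

\end{document}
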